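\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\Large\bf Multi-Higgs doublet models cannot keep\\[1mm]
the Veltman conditions at all scales}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The one-loop quadratic divergences of two-Higgs doublet models can be cancelled at
a chosen scale, and it has been suggested that higher orders might make the
cancellation scale independent. We prove that perturbation theory does not allow
this. The leading-logarithmic quadratic divergences cannot all vanish in any
renormalizable extension of the Standard Model by colourless scalars, colourless
fermions and at most five extra quark flavours, whatever the potential and the
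flavour structure. The obstruction comes from QCD. For two doublets the cancellation
fails already at two loops, and we obtain the optimal lower bound on that term.
With the one-loop divergences cancelled at $m_t$ and a Standard Model-like Higgs
boson, it exceeds $m_h^2$ for a cutoff above 1.3 TeV.
\end{abstract}

\section{Introduction}

A second Higgs doublet \cite{branco} is an economical way of adding the bosonic loops
that the Standard Model (SM) lacks if the quadratic divergence of the Higgs mass is to
cancel. The requirement of such a cancellation is the Veltman condition (VC)
\cite{veltman}. With several scalars it is a matrix equation $Q=0$, where
$\delta m^2=\Lambda^2Q/16\pi^2$ at one loop and $\Lambda$ is the cutoff. The conditions
for two-Higgs doublet models (2HDM) were derived by Newton and Wu \cite{nw}, and their
phenomenology has been studied many times \cite{pheno,go,ck,ce}.

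Chakraborty and Kundu \cite{ck} found solutions with a 125 GeV Higgs boson in three of
the four flavour-conserving 2HDMs. They observed that the cancellation is lost under
renormalization group (RG) running, and suggested that scale independence might be
recovered at higher orders. The question matters because the running of $Q$ fixes the
leading logarithm at every loop order \cite{ej,km}:
\be
\delta m^2=\frac{\Lambda^2}{16\pi^2}\sum_{k\ge0}\frac{Q^{(k)}(\mu_0)}{k!}
\left[\frac{\ln(\Lambda/\mu_0)}{16\pi^2}\right]^k,\qquad
Q^{(k)}=\frac{d^kQ}{dt^k},\qquad t=\frac{\ln(\mu/\mu_0)}{16\pi^2}.
\label{LL}
\ee
The derivatives are taken with the one-loop RG equations, so each $Q^{(k)}$ is a
polynomial in the couplings.\footnote{The multiplicative renormalization of $m^2$ adds
to each coefficient terms linear in the preceding ones. It does not change the first
nonzero coefficient, which is all we use.} A cancellation that does not depend on the
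value of $\Lambda$ requires all of them to vanish.

Earlier work treats the first few coefficients, or particular models. Low-order searches in
simple field theories found only supersymmetric solutions \cite{susy}. Jack, Jones and
Al-sarhi studied the two-loop problem in general theories and in the SM \cite{jj,jones}.
The closest analytic work on the 2HDM is that of Andrianov, Rodenberg and Romanenko
\cite{arr}. They examined $Q=Q'=0$ for two special Yukawa patterns, found no acceptable
solution with a common cutoff, and obtained solutions with different cutoffs for bosons and
fermions. Grzadkowski and Osland \cite{go} cancelled the first two terms of
Eq.~(\ref{LL}) against each other at a chosen $\Lambda$. Chowdhury and Eberhardt \cite{ce}
concluded from global fits that 2HDMs with a softly broken $Z_2$ give no perturbative
solution of the hierarchy problem beyond 5 TeV. These studies leave open whether more
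doublets, other multiplets or general Yukawa matrices could help. Counting equations
does not decide this, since supersymmetric theories satisfy all of them.

We prove that none of these additions gives a scale-independent cancellation (Result 1).
There is no restriction on the number or electroweak quantum numbers of the colourless
fields, and the potential need not be bounded from below. For doublet models we then
show that, under mild conditions, $Q'$ is already nonzero. Result 2 gives the optimal
lower bound for the Higgs boson of the general 2HDM. Result 3 applies when the VCs are
imposed at a high scale, or with more doublets.

Section 2 sets up the models, a sum rule and some inequalities. The three results are
proved in Section 3 and summarized in Section 4. The RG equations are in Appendix A.

\section{The models in brief}

We consider renormalizable theories with gauge group $SU(3)_c\times{\cal G}$, where
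${\cal G}$ is a product of simple factors and at most one $U(1)$. The matter fields are
\begin{itemize}
\item $n$ real colourless scalars $\phi_a$, in any representation of ${\cal G}$;
\item colourless Weyl fermions, in any representation of ${\cal G}$;
\item $n_f$ quark flavours, that is, $n_f$ Weyl triplets and $n_f$ antitriplets, with
$6\le n_f\le11$. Each component of a ${\cal G}$ multiplet is counted, so the SM has $n_f=6$.
\end{itemize}
This includes all $N$-doublet models, singlet and triplet extensions, right-handed
neutrinos, and a complete vector-like generation. The dimensionless interactions are
\be
-{\cal L}=V+\tfrac12\left(\phi_a\,\psi^Ty_a\psi+{\rm h.c.}\right),\qquad
V=\tfrac1{4!}\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d ,
\ee
with $y_a$ complex symmetric and repeated indices summed. Dimensionful parameters do not
enter $Q$ or its running.

A prime denotes $d/dt$. The gauge couplings obey $g_i'=-b_ig_i^3$, and for QCD
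$b\equiv b_3=11-2n_f/3$. We make two assumptions at the reference scale $\mu_0$:
\be
\mbox{some quark Yukawa coupling is nonzero},\qquad
bg_3^2>\max_{i\ne3}\{0,\;b_ig_i^2\}.
\label{hyp}
\ee
The first is required by the top mass. For extensions of the SM with
${\cal G}=SU(2)_L\times U(1)_Y$ the second follows from $g_3\ge g_2>0$, because
$b\ge11/3$, $b_2\le19/6$ and $b_1<0$.

\subsection{Veltman conditions}

Let $C$ be the quadratic Casimir matrix of the scalars, with the gauge couplings included,
and define
\be
L_{ab}=\tfrac12\lambda_{abcc},\qquad T_{ab}=\re\tr(y_a^\dag y_b),\qquad \gamma=T-3C .
\ee
The matrix $T$ is positive semidefinite. The one-loop coefficient is
\be
Q=L+wC-2rT .
\label{Q}
\ee
The usual VC has $w=3$ and $r=1$. In the SM it gives $Q=6\lambda+G-6y_t^2$, where
\be
G=\tfrac94g_2^2+\tfrac34g_1^2,\qquad y_t=\sqrt2\,m_t/v .
\ee
We keep the constants $w$ and $r$ because the weights of the loops depend on the
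regulator. For example, the 2HDM of Ref.~\cite{arr} has $r\simeq0.6$.\footnote{The
two-doublet conditions of Ref.~\cite{ck} contain $-3Y_t^2$. This is $r=1/2$ if $Y_t=y_t$,
and $r=1/4$ for the normalization $Y_t\simeq0.71$ used in its benchmarks. Result 1 covers both.}

\subsection{RG equations and a sum rule}

With $\Sigma=y_a^\dag y_a$, introduce the invariants
\be
\begin{gathered}
\tau=\tr T=\tr\Sigma,\qquad \Theta=\tr T^2,\qquad A=\tr\Sigma^2,\\
B=\tr(y_a^\dag y_by_a^\dag y_b),\qquad K=2A+4B+2\Theta .
\end{gathered}
\ee
We show in Appendix A that
\be
\tr Q'=|\lambda|^2+2\tr L^2+4\tr(\gamma L)-8A-4B-2r\tau'+R .
\label{sum}
\ee
Here $|\lambda|^2=\lambda_{abcd}\lambda_{abcd}$, and $R$ is a polynomial in the gauge
couplings of ${\cal G}$ alone. The same contraction of the quartic beta function is used
to bound fixed points in the $\varepsilon$ expansion \cite{eps}.

Because the scalars are colourless, $y_a$ is the direct sum of a quark block and a
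colourless block. We label invariants formed from one block by $q$ or $\ell$. The
quantities $T,\tau,A,B$ are sums over the blocks, and
\be
\tau_X'=K_X+2\tr(T_qT_\ell)-12\tr(C_F\Sigma_X),\qquad X=q,\ell .
\label{tau}
\ee
The fermion Casimir $C_F$ contains $\frac43g_3^2$ on the quark block and no $g_3$ on the other.

\subsection{Inequalities for the Yukawa couplings}

For each block,
\be
0\le K\le8\tau^2,\qquad \Theta\ge\tau^2/n ,
\label{in1}
\ee
and for the quark block also
\be
B_q\ge-\tfrac13\Theta_q,\qquad A_q\le\tfrac{n_f}{3}\,\Theta_q .
\label{in2}
\ee
The positivity of $K$ is due to Coleman and Gross \cite{cg}. We include its proof
because the intermediate steps are needed for Eq.~(\ref{in2}).

First, $A\pm B=\frac12\sum_{a,b}\|y_a^\dag y_b\pm y_b^\dag y_a\|^2$, so $|B|\le A$. Next,
a positive semidefinite Hermitian matrix $h$ satisfies $\tr(hh^T)\ge0$, which is
equivalent to
\be
\sum_{a,b}|h_{ab}|^2\le2\sum_{a,b}(\re h_{ab})^2 .
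\label{gram}
\ee
Take $h_{ab}=\tr(y_a^\dag y_b)$ and $W_{ijkl}=(y_a)_{ij}(y_a)_{kl}$. Then
\[
0\le\sum_{ijkl}|W_{ijkl}+W_{ikjl}+W_{iljk}|^2=3\sum_{a,b}|h_{ab}|^2+6B\le6(\Theta+B).
\]
Hence $K=2(A+B)+2(\Theta+B)\ge0$. Positivity of $\Sigma$ and $T$ gives $A\le\tau^2$ and
$\tau^2/n\le\Theta\le\tau^2$, which completes Eq.~(\ref{in1}).

The quark block consists of three identical copies, one per colour. This multiplies $B$
by 3 and $\Theta$ by 9, so $B\ge-\Theta$ for one copy gives $B_q\ge-\Theta_q/3$.
Each copy has the form $\left(\begin{smallmatrix}0&Y_a\\Y_a^T&0\end{smallmatrix}\right)$
with $Y_a$ an $n_f\times n_f$ matrix, and $(T_q)_{ab}=6\re\tr(Y_a^\dag Y_b)$. Put
\be
\rho_{ik,jl}=(Y_a)_{ik}(Y_a)^*_{jl},\qquad \rho_L=Y_aY_a^\dag,\qquad\rho_R=Y_a^\dag Y_a .
\label{rho}
\ee
Up to transposition, $\rho_L$ and $\rho_R$ are the partial traces of $\rho$. The
Cauchy--Schwarz inequality, applied to each entry, gives $\tr\rho_{L,R}^2\le n_f\tr\rho^2$.
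By Eq.~(\ref{gram}), $\tr\rho^2=\sum_{a,b}|\tr Y_a^\dag Y_b|^2\le\Theta_q/18$. Therefore
$A_q=3(\tr\rho_L^2+\tr\rho_R^2)\le n_f\Theta_q/3$.

\section{Analysis}

\subsection{All orders}

{\bf Result 1.} {\em Consider any model of Section 2 satisfying Eq.~(\ref{hyp}), with any
real $w$.
\begin{itemize}
\item[(a)] If $r\ge1$, then $Q^{(k)}(\mu_0)\ne0$ for some $k\ge0$.
\item[(b)] If $n_f=6$, the same holds for every $r\ge1/5$.
\item[(c)] If $r\ge1$ and $n_f\le8$, then even $\tr Q^{(k)}(\mu_0)\ne0$ for some $k\ge0$.
\end{itemize}
In each case the VCs can hold only at isolated scales along the one-loop flow.}

\medskip

Our strategy is to follow the one-loop flow towards the infrared, where
\be
g_3^2(t)=\frac1{2b\,(t-t_*)},\qquad t_*=-\frac1{2b\,g_3^2(0)} .
\ee
There QCD drives the quark Yukawa couplings, as in the argument of Pendleton and Ross
\cite{pr}. We do not assume that one-loop running describes physics near $t_*$. The
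solution of the differential equations serves only as a generating function for the
polynomials $Q^{(k)}(\mu_0)$.

Suppose that the statement fails. Solutions of polynomial differential equations are
analytic. Thus $Q(t)=0$ in cases (a) and (b), and $\tr Q(t)=0$ in case (c), on the whole
interval where the solution exists. In all cases the left side of Eq.~(\ref{sum})
vanishes there. We reach a contradiction in four steps.

\paragraph{Step 1: the solution exists on $(t_*,0]$.}
By Eq.~(\ref{hyp}), the gauge couplings of ${\cal G}$ are bounded on $[t_*,0]$. Since
$K_X\ge0$ and $\tr(T_qT_\ell)\ge0$, Eq.~(\ref{tau}) gives, for some constant $c$,
\[
\tau_\ell'\ge-c\,\tau_\ell,\qquad \tau_q'\ge-(16g_3^2+c)\,\tau_q .
\]
Integrating backwards from $t=0$, we find that $\tau_\ell$ is bounded on $(t_*,0]$, and
that $\tau_q$ is bounded on compact subintervals.

The quartic couplings might still diverge before $t_*$, but the sum rule prevents it. Since
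\be
2\tr L^2+4\tr(\gamma L)=2\tr(L+\gamma)^2-2\tr\gamma^2\ge-2\tr\gamma^2 ,
\label{square}
\ee
Eq.~(\ref{sum}) bounds $|\lambda|^2$ by a polynomial in the gauge and Yukawa couplings.
Hence no coupling diverges on $(t_*,0]$. Also $\tau_q>0$ throughout, because
$|\tau_q'|\le{\rm const}\times\tau_q$ on compact subintervals.

From now on $O$ and $o$ refer to $t\to t_*$. Using $0\le\tr(T_qT_\ell)\le\tau_q\tau_\ell$,
we have
\be
\tau_q'=K_q-16g_3^2\tau_q+O(\tau_q),\qquad \tau_\ell'=O(1+\tau_q).
\label{tauq}
\ee

\paragraph{Step 2: the quark Yukawa couplings keep up with $g_3$.}
Let $x=\tau_q/g_3^2$. Equation (\ref{tauq}) gives
\be
(\ln x)'=K_q/\tau_q-(16-2b)\,g_3^2+O(1).
\label{x}
\ee
As $K_q\le8\tau_q^2$ and $b\le7$, the right side is at most $(8x-2)g_3^2+O(1)$. So there
is a $t_1>t_*$ such that $x'<0$ whenever $t\le t_1$ and $x\le1/8$. It follows that
\[
x(t)\ge x_0\equiv\min\{x(t_1),1/8\}>0\qquad(t_*<t\le t_1).
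\]
Indeed, a smaller value would keep decreasing up to $t_1$, contradicting $x(t_1)\ge x_0$.
In particular $\tau_q\to\infty$ and $g_3^2\tau_q=O(\tau_q^2)$.

\paragraph{Step 3: a lower bound on their growth.}
We claim that $\liminf_{t\to t_*}(\ln x)'/g_3^2\le0$. Otherwise $(\ln x)'\ge\delta g_3^2$
near $t_*$ for some $\delta>0$. Since $\int_{t_*}g_3^2\,dt$ diverges, this would give
$x\to0$, contrary to Step 2.

Choose $t_j\to t_*$ along which $(\ln x)'\le o(1)g_3^2$. By the definition of $x$ and by
Eq.~(\ref{x}), at these points
\[
-\tau_q'\ge(2b-o(1))\,g_3^2\tau_q,\qquad K_q\le(16-2b+o(1))\,g_3^2\tau_q .
\]
Combining the two gives
\be
-\tau_q'\ge\nu K_q-o(\tau_q^2),\qquad \nu=\frac{b}{8-b}.
\label{nu}
\ee
We have not assumed that the flow converges to a fixed point.

\paragraph{Step 4: the sum rule is violated.}
We have $\gamma=T_q+O(1)$. If $Q=0$, then $L=2rT_q+O(1)$ as well. If only $\tr Q=0$, we
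use Eq.~(\ref{square}). Thus
\[
2\tr L^2+4\tr(\gamma L)\ge p\,\Theta_q-O(\tau_q),\qquad
p=\begin{cases}8r(r+1)&\mbox{in (a) and (b),}\\ -2&\mbox{in (c).}\end{cases}
\]
The quantities $A_\ell$, $B_\ell$ and $R$ are bounded. Dropping $|\lambda|^2$ from
Eq.~(\ref{sum}) and using Eqs.~(\ref{tauq}) and (\ref{nu}), we find at $t=t_j$
\be
0\ge F-o(\tau_q^2),\qquad F=p\,\Theta_q-8A_q-4B_q+2r\nu K_q .
\label{F}
\ee
Since $\Theta_q,K_q\ge0$, we may replace $p$ and $r\nu$ by lower bounds and then apply
Eq.~(\ref{in2}).
\begin{itemize}
\item[(a)] Here $p\ge16$, $r\nu\ge11/13$ and $A_q\le\frac{11}3\Theta_q$, so
\[F\ge\tfrac1{13}(252\,\Theta_q-60A_q+36B_q)\ge\tfrac{20}{13}\Theta_q .\]
\item[(b)] Here $p\ge48/25$, $r\nu\ge7/5$ and $A_q\le2\Theta_q$, so
\[F\ge\tfrac1{25}(188\,\Theta_q-60A_q+180B_q)\ge\tfrac8{25}\Theta_q .\]
\item[(c)] Here $r\nu\ge17/7>2$, so $F\ge6\Theta_q+12B_q\ge2\Theta_q$.
\end{itemize}
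As $\Theta_q\ge\tau_q^2/n$, each case contradicts Eq.~(\ref{F}) for large $j$. This proves
Result 1.

\paragraph{Subleading terms do not help.}
Add to $Q$ and to the beta functions their corrections up to any fixed loop order, in any
mass-independent scheme. Take a compact set ${\cal K}$ of couplings covered by Result 1.
Multiply the gauge and Yukawa couplings by $\sqrt\epsilon$ and the quartics by
$\epsilon$, so that $\epsilon$ counts loops. Then, {\em for all sufficiently small
$\epsilon>0$, the corrected $Q$ does not vanish identically on the corrected trajectory through
any of these points.}

To see this, note that the open sets $\{Q^{(k)}\ne0\}$ cover ${\cal K}$. By compactness
there are $k_0$ and $\delta>0$ with $\max_{k\le k_0}\|Q^{(k)}\|\ge\delta$ on ${\cal K}$.
The $k$th derivative of the corrected $Q$ is $\epsilon^{k+1}[Q^{(k)}+O(\epsilon)]$,
uniformly on ${\cal K}$. For small $\epsilon$, one of those with $k\le k_0$ is therefore
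nonzero. The scale independence suggested in Ref.~\cite{ck} thus cannot arise as a
perturbative correction.

\paragraph{Some hypotheses are needed.}
With coloured scalars and gluinos, the supersymmetric SM has $Q=0$ at all scales. A lower
limit on $r$ is also necessary. The SM with $g_1=g_2=0$ and only a top Yukawa coupling has
the one-loop solution \cite{pr,ksz}
\[
y_t^2=\tfrac29g_3^2,\qquad \lambda=r_0\,y_t^2,\qquad r_0=\frac{\sqrt{689}-25}{16}\simeq0.078 .
\]
On it $Q=6\lambda-6ry_t^2$ vanishes identically if $r=r_0$.

\subsection{The Higgs boson of the general 2HDM}

Result 1 does not say at which order the cancellation fails. We now determine this for
models with $N$ doublets $H_I$ and the SM fermions and gauge group, taking $w=3$ and $r=1$.

A gauge-invariant real symmetric matrix $M$ is identified with a Hermitian $N\times N$
matrix through $\frac12\phi^TM\phi=M_{IJ}H_I^\dag H_J$. The trace of the latter is written
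$\Tr M=\frac14\tr M$. The Yukawa matrices $Y^u_I,Y^d_I,Y^e_I$ have the left-handed index
first, and $T=T_u+T_d+T_e$ with
\[
(T_u)_{IJ}=3\tr(Y_J^{u\dag}Y_I^u),\quad (T_d)_{IJ}=3\tr(Y_I^{d\dag}Y_J^d),\quad
(T_e)_{IJ}=\tr(Y_I^{e\dag}Y_J^e).
\]
At a scale where $Q=0$, Appendix A gives
\be
\begin{split}
Q'_{kl}={}&\lambda_{kabc}\lambda_{labc}+3\lambda_{klab}T_{ab}-12({\cal A}+{\cal B})_{kl}
+P_N\delta_{kl}-10G\,T_{kl}\\
&+\left[(32g_3^2+\tfrac83g_1^2)T_u+(32g_3^2-\tfrac43g_1^2)T_d+12g_1^2T_e\right]_{kl},
\end{split}
\label{doub}
\ee
where
\be
{\cal A}_{kl}=\re\tr(y_k^\dag y_l\Sigma),\qquad
{\cal B}_{kl}=\re\tr(y_k^\dag y_ay_l^\dag y_a),
\label{AB}
\ee
\be
P_N=\frac{141+42N}8\,g_2^4+\frac{99}4\,g_1^2g_2^2+\frac{113+14N}8\,g_1^4 .
\label{P}
\ee

For $N=2$ we use the Higgs basis, in which only $H_1$ has a vacuum expectation value. The
most general quartic potential is
\be
\begin{split}
V={}&\tfrac12Z_1|H_1|^4+\tfrac12Z_2|H_2|^4+Z_3|H_1|^2|H_2|^2+Z_4|H_1^\dag H_2|^2\\
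&+\left[\tfrac12Z_5(H_1^\dag H_2)^2+(Z_6|H_1|^2+Z_7|H_2|^2)H_1^\dag H_2+{\rm h.c.}\right].
\end{split}
\label{pot}
\ee
Let $h=\sqrt2\re H_1^0$. In the alignment limit this is the 125 GeV boson, and
$Z_1=m_h^2/v^2$.

We neglect the masses of all fermions except the top, so that $H_1$ has the single Yukawa
coupling $(Y_1^u)_{33}=y_t$. The couplings $U=Y_2^u$, $D=Y_2^d$ and $E=Y_2^e$ of the
second doublet are arbitrary complex matrices. In particular, the $\tan\beta$-enhanced $b$
and $\tau$ couplings used in Ref.~\cite{ck} are retained.

\medskip\noindent
{\bf Result 2.} {\em Suppose that $Q=0$, $Z_2\ge0$ and $0\le Z_1\le(4y_t^2-G)/3$. Then
\be
\begin{split}
Q'_{hh}\ge{}&126y_t^4+(96g_3^2+8g_1^2-84G)\,y_t^2+3G^2+P_2\\
&-(144y_t^2-27G)Z_1+72Z_1^2 .
\end{split}
\label{best}
\ee
For every such $y_t$, $Z_1$ and gauge couplings, equality holds in a model with $V\ge0$.}

\medskip

The condition $Z_2\ge0$ is necessary for a stable potential. For the proof, put $u=3y_t^2$,
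$z=3Z_1$, $s=2Z_3+Z_4$ and $\theta=T_{12}$, so that $|\theta|=3y_t|U_{33}|$. The VCs read
\be
s=2u-G-z,\qquad 2T_{22}=3Z_2+s+G,\qquad 3(Z_6+Z_7)=2\theta .
\label{vc}
\ee
Differentiating Eq.~(\ref{pot}) gives
\begin{align*}
\lambda_{habc}\lambda_{habc}&=2z^2+3s^2+9Z_4^2+18|Z_5|^2+54|Z_6|^2+18|Z_7|^2,\\
3\lambda_{hhab}T_{ab}&=6zu+6sT_{22}+36\re(Z_6\theta^*).
\end{align*}

The matrix $y_h$ connects only $t_L$ and $t_R$. The real and imaginary parts of each
neutral field then contribute to ${\cal B}_{hh}$ with opposite signs, so ${\cal B}_{hh}=0$.
Further, $y_h^\dag y_h=y_t^2/2$ on each colour of $t_L$ and $t_R$. The corresponding
diagonal entries of $\Sigma$ are $y_t^2+(UU^\dag+DD^\dag)_{33}$ and
$2y_t^2+2(U^\dag U)_{33}$. Hence
\[
12{\cal A}_{hh}=6u^2+6u\left[(UU^\dag+DD^\dag)_{33}+2(U^\dag U)_{33}\right]
\le6u^2+4uT_{22}+2|\theta|^2 ,
\]
where we used $(UU^\dag)_{33}+2(U^\dag U)_{33}\le2\tr U^\dag U+|U_{33}|^2$.

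After eliminating $Z_7$ with Eq.~(\ref{vc}), the terms in $Z_6$, $Z_7$ and $\theta$ add up to
\[
54|Z_6|^2+18|Z_7|^2+36\re(Z_6\theta^*)-2|\theta|^2
=72\left|Z_6+\tfrac{\theta}{12}\right|^2+\tfrac{11}2|\theta|^2\ge0 .
\]
Equation (\ref{doub}) now implies
\[
Q'_{hh}\ge2z^2+3s^2+6zu+(6s-4u)T_{22}-6u^2+(32g_3^2+\tfrac83g_1^2-10G)u+P_2 .
\]
The upper limit on $Z_1$ is equivalent to $6s-4u\ge0$, and $Z_2\ge0$ gives
$T_{22}\ge u-z/2$. Substituting this and $s=2u-G-z$, we obtain
\[
Q'_{hh}\ge14u^2-16zu+8z^2+9Gz+3G^2+(32g_3^2+\tfrac83g_1^2-28G)u+P_2 ,
\]
which is Eq.~(\ref{best}).

For equality, take $Z_2=Z_4=Z_5=Z_6=Z_7=0$, $Z_3=s/2\ge0$ and $D=E=0$. Let $U$ have the
single entry $U_{23}$, with $6|U_{23}|^2=2u-z$. Then Eq.~(\ref{vc}) holds, $V\ge0$, and
every inequality above is saturated. This completes the proof.

At $\mu_0=m_t$ we take $y_t=0.937$, $g_3=1.167$, $g_2=0.648$ and $g_1=0.358$ \cite{butt}.
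Threshold corrections to these inputs are of higher order. The bound becomes
\be
Q'_{hh}\ge145.9-98.3\,Z_1+72\,Z_1^2\qquad(0\le Z_1\le0.82).
\ee
The right side exceeds 112 on the whole range, and equals 125 at the SM-like value
$Z_1=0.26$. For this value the two-loop leading logarithm in Eq.~(\ref{LL}) obeys
\be
\frac{\delta m^2_{hh}}{m_h^2}\bigg|_{\rm 2\,loops}\ge
0.32\left(\frac{\Lambda}{\rm TeV}\right)^2\ln\frac{\Lambda}{m_t}.
\label{tune}
\ee
This is the fine-tuning measure of Ref.~\cite{ck}. It exceeds 1 at $\Lambda=1.3$ TeV and
10 at $\Lambda=3.3$ TeV. CP violation, hard $Z_2$ breaking and flavour-changing
couplings cannot bring it below this bound.

Equation (\ref{tune}) concerns the two-loop term when the one-loop term vanishes.
Different orders can still be tuned against each other at one chosen $\Lambda$, as in
Ref.~\cite{go}. The criterion also differs from that of Ref.~\cite{ce}, so the two cutoffs
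should not be compared directly.

\subsection{Other scales and more doublets}

One may prefer to impose the VCs at a high scale, where $y_t$ and $Z_1$ are not measured.
The next result needs neither. Put
\[
\sigma_f=\Tr T_f,\qquad\sigma_q=\sigma_u+\sigma_d,\qquad\sigma=\sigma_q+\sigma_e,\qquad
\kappa=32g_3^2-\tfrac43g_1^2 .
\]
We assume that $\sigma_q>0$ and $\sigma_e\le\sigma_q/3$. The second condition says that the
squared lepton Yukawa couplings add up to no more than the squared quark ones.

\medskip\noindent
{\bf Result 3.} {\em Let $Q=0$ at some scale, with an arbitrary potential.
\begin{itemize}
\item[(a)] If $N=2$ and $\kappa\ge9G$, then $\Tr Q'\ge0.4\,\sigma^2$, for arbitrary flavour
structure.
\item[(b)] If $N$ is arbitrary, each of $u_R,d_R,e_R$ couples to a single combination of
doublets, and $\kappa\ge22G$, then $\Tr Q'\ge\sigma_q^2/3$.
\end{itemize}}

At $m_t$ we have $\kappa/G\simeq42$. With one-loop running in the 2HDM, this ratio
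decreases to about 9.7 at the Planck mass. Thus the gauge condition in (a) holds at every
scale in between.

For the proof, take the trace of Eq.~(\ref{doub}) and use
$\lambda_{kkab}=2L_{ab}=2(2T-G)_{ab}$. This gives
\be
\Tr Q'\ge\tfrac14|\lambda|^2+12\Tr T^2-3(A+B)-16G\sigma+\kappa\sigma_q+NP_N .
\label{tr1}
\ee
To bound $A+B$, define $\rho^f,\rho^f_L,\rho^f_R$ as in Eq.~(\ref{rho}), with $Y^f_I$ in
place of $Y_a$. Counting colour and isospin components, we have
\begin{align*}
A&=6\tr(\rho_L^u+\rho_L^d)^2+12\tr(\rho_R^u)^2+12\tr(\rho_R^d)^2
+2\tr(\rho_L^e)^2+4\tr(\rho_R^e)^2,\\
B&=-24\,\Xi,\qquad \Xi=\tr(Y_I^{d\dag}Y_J^uY_I^{u\dag}Y_J^d).
\end{align*}

Let $S_L$ and $S_R$ exchange the left or the right flavour indices of two copies of
$\rho$. From $\tr[(\rho\otimes\rho)(1-S_L)(1-S_R)]\ge0$ we get the known inequality
$\tr\rho_L^2+\tr\rho_R^2\le\tr\rho^2+(\tr\rho)^2$ \cite{aud}. Together with positivity it gives
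\[
2\tr\rho_L^2+4\tr\rho_R^2\le2\tr\rho^2+4(\tr\rho)^2,\qquad
\tr(\rho_L^u\rho_L^d)\le\tr\rho^u\tr\rho^d .
\]

Next fix right-handed indices $k,l$ and put $M_{ij}=(Y^u_J)_{ik}(Y^d_J)_{jl}$. Their
contribution to $\Xi$ is $\|M_+\|^2-\|M_-\|^2$, where $M_\pm=(M\pm M^T)/2$. The
antisymmetric part of a rank-one matrix has at most $1/\sqrt2$ of its norm. The triangle
and Cauchy--Schwarz inequalities for the sum over $J$, followed by summation over $k,l$,
therefore give $\Xi\ge-\frac12\tr\rho^u\tr\rho^d$.

For quarks $\sigma_f=3\tr\rho^f$ and $\Tr T_f^2=9\tr(\rho^f)^2$, while for leptons the
colour factors are absent. Collecting terms,
\[
\begin{split}
3(A+B)&\le2\Tr T_u^2+2\Tr T_d^2+6\Tr T_e^2+4\sigma_q^2+12\sigma_e^2\\
&\le2\Tr T^2+4\sigma_q^2+16\sigma_e^2 .
\end{split}
\]
Equation (\ref{tr1}) becomes
\be
\Tr Q'\ge\tfrac14|\lambda|^2+10\Tr T^2-4\sigma_q^2-16\sigma_e^2-16G\sigma+\kappa\sigma_q+NP_N .
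\label{tr2}
\ee

In case (b), each $T_f$ has rank at most one, so $\Tr T^2\ge\frac12\sigma_q^2+\sigma_e^2$.
Also $16G\sigma\le\frac{64}3G\sigma_q\le\kappa\sigma_q$. Hence
$\Tr Q'\ge\sigma_q^2-6\sigma_e^2\ge\sigma_q^2/3$.

In case (a) we also use $|\lambda|^2$. Let $L_0$ be the traceless part of $L$. Discarding
the fully traceless part of $\lambda$, which is orthogonal to the rest, gives
\[
|\lambda|^2\ge\frac{12(\tr L)^2}{n(n+2)}+\frac{24\tr L_0^2}{n+4}.
\]
For $n=8$ and $L=2T-G$ this reads
$\frac14|\lambda|^2\ge8\Tr T^2-1.6\sigma^2-4.8G\sigma+2.4G^2$. Moreover
$\Tr T^2\ge\sigma^2/2$ and $P_2\ge\frac{50}9G^2$. Write $\sigma_e=\eta\sigma$, with
$0\le\eta\le1/4$, so that $20\eta^2\le5\eta$. Then Eq.~(\ref{tr2}) gives
\[
\Tr Q'\ge(3.4+3\eta)\,\sigma^2-(11.8+9\eta)\,G\sigma+13.5\,G^2 .
\]
The right side is linear in $\eta$. Its minimum over $G$ exceeds $0.82\,\sigma^2$ at
$\eta=0$ and $0.49\,\sigma^2$ at $\eta=1/4$. This proves (a).

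\section{Summary}

The drift of the Veltman conditions seen at the benchmark points of Ref.~\cite{ck} is
unavoidable. It occurs for every choice of parameters, for any number of doublets, and in
every extension of the SM by colourless matter and up to five quark flavours. The proof
rests on a sum rule that bounds the quartic couplings whenever the conditions are scale
independent. The one-loop flow can then be continued to the QCD pole, where the same sum
rule fails. Perturbative corrections do not change the conclusion. For the SM quark
content, neither does any gauge-loop weight $w$ or any fermion-loop weight $r\ge1/5$.

In the general 2HDM the failure occurs at two loops, under the conditions of Result 2 or
Result 3. Equation (\ref{best}) gives its smallest possible size for the Higgs boson.
Cancelling the one-loop divergences at the electroweak scale leaves a two-loop term larger
than $m_h^2$ once $\Lambda$ exceeds 1.3 TeV.

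For a general field content, Result 1 gives neither the first nonzero order nor its size.
It does not exclude an accidental cancellation between different loop orders at finite
coupling, and we do not know whether $n_f\le11$ is optimal. Within perturbation theory and
with the SM gauge group, however, a scale-independent cancellation requires coloured
scalars, coloured fermions other than triplets, or at least six new quark flavours.

\appendix
\numberwithin{equation}{section}
\section{RG equations}

Let $\vartheta^\alpha$ be the real antisymmetric gauge generators on the scalars, with the
couplings included. Put $S^{\alpha\beta}=-\frac12\{\vartheta^\alpha,\vartheta^\beta\}$, so
that $C=S^{\alpha\alpha}$, and $m=y_a\phi_a$. Subscripts on $V$ denote field derivatives.
The standard one-loop equations \cite{mv} are
\begin{align}
V'&=\tfrac12V_{ab}V_{ab}+(\gamma\phi)_aV_a-\tr(m^\dag m)^2
+\tfrac32\sum_{\alpha,\beta}(\phi^TS^{\alpha\beta}\phi)^2,\label{bV}\\
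y_a'&=\tfrac12(\Sigma^Ty_a+y_a\Sigma)+2y_by_a^\dag y_b+T_{ab}y_b-3\{C_F,y_a\}.\label{by}
\end{align}
With the definitions (\ref{AB}), Eq.~(\ref{by}) implies
\be
T'_{kl}=2{\cal A}_{kl}+4{\cal B}_{kl}+2(T^2)_{kl}-12\re\tr(C_Fy_k^\dag y_l).
\label{bT}
\ee
Contracting Eq.~(\ref{by}) with $y_a^\dag$ on one block gives Eq.~(\ref{tau}).

Let $\Delta$ be the Laplacian in field space, so that $\Delta V=\phi^TL\phi$. On the four
terms of Eq.~(\ref{bV}) it gives
\begin{align*}
\Delta\left(\tfrac12V_{ab}V_{ab}\right)&=V_{abc}V_{abc}+2L_{ab}V_{ab},\\
\Delta\left((\gamma\phi)_aV_a\right)&=2\gamma_{ab}V_{ab}+2\phi^T\gamma L\phi,\\
\Delta\tr(m^\dag m)^2&=\phi^T(8{\cal A}+4{\cal B})\phi,\\
\tfrac32\Delta\sum_{\alpha,\beta}(\phi^TS^{\alpha\beta}\phi)^2&=\phi^T\Gamma\phi,\qquad
\Gamma=6(\tr S^{\alpha\beta})S^{\alpha\beta}+12S^{\alpha\beta}S^{\alpha\beta}.
\end{align*}
Since $V_{abc}=\lambda_{abck}\phi_k$ and $V_{ab}=\frac12\lambda_{abkl}\phi_k\phi_l$, we obtain
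\be
\begin{split}
Q'_{kl}={}&\lambda_{kabc}\lambda_{labc}+\lambda_{klab}(L+\gamma)_{ab}\\
&+\left[\{\gamma,L\}-8{\cal A}-4{\cal B}+\Gamma+wC'-2rT'\right]_{kl}.
\end{split}
\label{bQ}
\ee
Its trace is Eq.~(\ref{sum}), with $R=\tr(\Gamma+wC')$.

For $N$ doublets and the SM fermions, $3C=G$, $b_2=\frac{10}3-\frac N6$,
$b_1=-\frac{20}3-\frac N6$, and
\[
\Gamma=\tfrac34(2N+1)(3g_2^4+g_1^4)+\tfrac92g_1^2g_2^2 .
\]
The last term of Eq.~(\ref{bT}) is $-2\sum_fa_fT_f$, where
\[
a_u=G+8g_3^2+\tfrac23g_1^2,\qquad a_d=G+8g_3^2-\tfrac13g_1^2,\qquad a_e=G+3g_1^2 .
\]
Now set $w=3$, $r=1$ and $Q=0$, so that $L=2T-G$ and $\gamma=T-G$. Then
\[
\lambda_{klab}(L+\gamma)_{ab}=3\lambda_{klab}T_{ab}-4G(2T-G)_{kl},\qquad
\{\gamma,L\}=4T^2-6GT+2G^2 .
\]
The $T^2$ terms cancel in Eq.~(\ref{bQ}), which becomes Eq.~(\ref{doub}) with
$P_N=6G^2+\Gamma+G'$. This is the value given in Eq.~(\ref{P}).

As a check, for the SM Eq.~(\ref{doub}) reads
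\[
Q'=72\lambda^2+108\lambda y_t^2-54y_t^4+(96g_3^2+8g_1^2-30G)\,y_t^2+P_1 .
\]
On $6\lambda=6y_t^2-G$ this agrees, up to overall normalization, with Eq.~(11) of
Ref.~\cite{jones}.

\end{document}
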